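\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pp}{\mathcal P^p}
\newcommand{\M}{\mathcal M}

\title{Only Moment Statistics Admit Finite Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E05; Secondary 60E07, 91B06}

\begin{document}

\begin{abstract}
A continuous statistic on laws with finite \(p\)th moment is a function of moments as soon as \(k\) continuous measurements of a risk suffice to evaluate it, at \(k+1\) different stakes, against every independent background risk. When \(k=2\), a risk-averse statistic that responds to money is a function of mean and variance. Additivity is not assumed.
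\end{abstract}

\maketitle

Mean-variance analysis needs very little information: two numbers per risk determine the value of every portfolio of independent risks. We prove that this feature characterizes it. More generally, a fixed finite list of numbers per risk is enough only for statistics that are functions of moments.

Both the statistic and the list may be arbitrary continuous nonlinear functions of the law, and the list need only be approximately sufficient. If \(k\) numbers suffice at \(k+1\) stakes, then the statistic depends only on moments and, locally, on at most \(k\) cumulants. The conclusion fails with \(k\) stakes. Among statistics that are monotone in convex order, this leaves only functions of the mean when \(p<2\), and only functions of mean and variance when \(2\leq p<4\). For larger \(p\), every other such statistic needs at least \(\binom{d+3}{4}\) numbers to handle \(d\) dependent assets, against \(d(d+3)/2\) for mean-variance.

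Our starting point is \citet{whitmeyer}, who shows that additivity across independent risks and monotonicity in convex order force a certainty equivalent to be the mean when \(p<2\) and to be mean-variance when \(p\geq2\). That result builds on \citet{pst} and answers a question of \citet{fmt}; see also \citet{mpst} for bounded risks. Following \citet{rs}, \citet{mattner99,mattner04} shows that homomorphisms into groups factor through cumulants if they are continuous in weighted total variation. All of these characterizations assume additivity. We replace it by a bound on dimension, in the spirit of the message spaces of \citet{mountReiter}. Unlike \citet{whitmeyer}, we assume continuity, which cannot be dropped in our setting. For lists of \emph{expectations}, a related result of \citet[Theorem~4.3]{rowland} says that only moments are closed under Bellman updates. It rests on the classification of finite-dimensional translation-invariant spaces of functions. Here no linear space is given at the outset, and the list need not be closed under any operation.

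\section{Setup and main results}

Throughout, \(1\leq p<+\infty\) and \(n\coloneqq\lfloor p\rfloor\). The space \(\Pp\) of laws on \(\R\) with finite \(p\)th absolute moment carries the Wasserstein topology of order \(p\), that is, weak convergence together with convergence of \(p\)th absolute moments. A \textit{statistic} is a map \(V\colon\Pp\to\R\). We evaluate functions of laws at random variables in the obvious way. The cumulants of \(X\) are \(\kappa_1(X)=\E[X]\), \(\kappa_2(X)=\Var(X)\), and so on up to \(\kappa_n(X)\). The first \(j\) cumulants and the first \(j\) moments determine each other, and
\begin{equation}\label{eq:cumulants}
\kappa_j(aX+Z)=a^j\kappa_j(X)+\kappa_j(Z)
\end{equation}
for independent \(X\) and \(Z\).

A law is \textit{simple} if its support is finite. A \textit{\(k\)-number summary} is a map \(T\) from simple laws to \(\R^k\) that is continuous in the probabilities, meaning that its restriction to the laws on any fixed finite set is continuous.\footnote{Some such condition is needed, since a single real number can encode a whole law.}

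\begin{definition}\label{def:suffice}
Let \(A\subseteq(0,+\infty)\) be a nonempty set of \textit{stakes}. We say that \textit{\(k\) numbers suffice for \(V\) at \(A\)} if, for every \(\varepsilon>0\) and \(M<+\infty\), there is a \(k\)-number summary \(T\) such that
\[
T(X)=T(Y)\quad\Longrightarrow\quad|V(aX+Z)-V(aY+Z)|\leq\varepsilon
\]
whenever \(a\in A\), the variables \(X,Y,Z\) are simple and bounded by \(M\), and \(Z\) is independent of \((X,Y)\).
\end{definition}

The leading case is a single \(T\) for which \(V(aX+Z)\) depends on \(X\) only through \(T(X)\). The definition asks for less, since \(T\) may be redesigned for each accuracy and each range of outcomes. Only its length stays fixed. The background risk \(Z\) need not be summarized at all. If \(V\) is continuous and additive, then one number, \(V\) itself, suffices at the stake \(1\).

Say that \(V\) is \textit{governed} by a list of statistics if \(V\) is constant on every connected subset of \(\Pp\) on which all members of the list are constant. The laws with given first \(j\) moments form a convex set. Hence a statistic governed by linear combinations of \(\kappa_1,\ldots,\kappa_j\) is a function of the first \(j\) moments.\footnote{Connectedness matters only for lists with gaps. For example, \(\{\kappa_2=1,\ \kappa_6=-105\}\) is disconnected. It contains the standardized two-point laws whose probabilities have product \(1/15\), and these have \(\kappa_3\) of both signs. It contains no law with \(\kappa_3=0\), since for such a law the central moments satisfy \(\kappa_6=m_6-15m_4+30\geq m_4^2-15m_4+30>-27\).}

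\begin{theorem}\label{thm:main}
Let \(V\) be a continuous statistic for which \(k\) numbers suffice at some set of \(k+1\) distinct stakes. Then \(V\) is a function of the first \(n\) moments, and it is governed by at most \(k\) of the cumulants \(\kappa_1,\ldots,\kappa_n\). Conversely, if \(V\) is a function of \(k\) of these cumulants, then \(k\) numbers suffice for \(V\) at \((0,+\infty)\).
\end{theorem}

Thus, if a continuous statistic is not a function of moments, then for each \(k\) there is a positive error that no \(k\)-number summary can avoid. The number of stakes is optimal. For \(V(X)=|\E[e^{iX}]|\), the \(k\) numbers \(V(a_1X),\ldots,V(a_kX)\) suffice at \(\{a_1,\ldots,a_k\}\), and \(V\) is not a function of finitely many moments. Continuity is also needed. The indicator of having unbounded support is monotone in convex order, and a constant summary suffices for it.

A single stake still forces moments once there is enough background risk.

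\begin{theorem}\label{thm:one-stake}
Let \(V\) be a continuous statistic for which \(k\) numbers suffice at a single stake. There is a centered random variable \(Z\), with all moments finite, such that the statistic \(X\mapsto V(X+Z)\), with \(Z\) independent of \(X\), is governed by at most \(k\) linear combinations of \(\kappa_1,\ldots,\kappa_n\).
\end{theorem}

For \(p<2\), this says that \(V(X+Z)=V(\E[X]+Z)\) for all \(X\). So no finite summary suffices, even at one stake, for a continuous and strictly risk-averse statistic on such a domain. The same goes for expected shortfall, which is continuous on \(\mathcal P^1\) and is unbounded on the sums \(X+Z\) with \(X\) centered.

Call \(V\) \textit{risk-monotone} if it is nondecreasing in convex order, or if it is nonincreasing in convex order. The only comparison that we use is \(X\preceq_{\mathrm{cx}}X+W\) for \(W\) centered and independent of \(X\).

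\begin{corollary}\label{cor:two-moments}
Let \(V\) be a continuous risk-monotone statistic for which \(k\) numbers suffice at \(k+1\) distinct stakes.
\begin{enumerate}
\item If \(p<2\), then \(V\) is a function of the mean.
\item If \(2\leq p<4\), then \(V\) is a function of the mean and variance.
\item If \(p\geq2\), \(k=2\), and \(V\) is not constant on point masses, then \(V\) is a function of the mean and variance.
\end{enumerate}
\end{corollary}

The fourth central moment, \(\kappa_4+3\kappa_2^2\), shows that the bound \(p<4\) in (2) and the condition on point masses in (3) are both needed.

With one number, additivity becomes a conclusion. The next corollary recovers the certainty equivalents of \citet[Corollary~2]{whitmeyer} without assuming it.

\begin{corollary}\label{cor:one-number}
Let \(C\) be a continuous statistic such that \(C(\delta_x)=x\) for all \(x\), and \(b\mapsto C(X+b)\) is strictly increasing for all \(X\). If one number suffices for \(C\) at a single stake, then \(C\) is a linear combination of \(\kappa_1,\ldots,\kappa_n\). If \(C\) is also nonincreasing in convex order, then \(C(X)=\E[X]\) when \(p<2\), and \(C(X)=\E[X]-c\Var(X)\) for some \(c\geq0\) when \(p\geq2\).
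\end{corollary}

Last, consider \(d\) assets with an arbitrary joint law. \Cref{def:suffice} extends to this case: \(X\) and \(Y\) are simple random vectors in \(\R^d\), the summary is a function of the joint law, \(A\subseteq\R^d\) is a set of portfolios, and \(aX\) becomes the inner product \(a\cdot X\). The background risk remains real-valued.

\begin{corollary}\label{cor:assets}
Let \(p\geq2\) and \(d\geq1\), and let \(V\) be a continuous risk-monotone statistic. If \(V\) is a function of the mean and variance, then \(d(d+3)/2\) numbers suffice at \([0,1]^d\). Otherwise, \(k\) numbers can suffice at \([0,1]^d\) only if \(k\geq\binom{d+3}{4}\).
\end{corollary}

\section{Proof Intuition}

Call two risks \textit{interchangeable} if \(V\) gives them the same value against every background risk. The task is to show that risks with the same moments are interchangeable.

\emph{Linear structure from compound Poisson risks.} Adding independent compound Poisson risks adds their jump measures. If two jump measures give interchangeable risks at all intensities, then any part they have in common can be canceled, because repetition dilutes it. So the differences of such pairs form a vector space (\Cref{lem:cancel}). This dilution argument is the one behind the cancellation law of \citet{radstrom}; see \citet{lawsonMadison} for congruences on cones. When the space has finite codimension, it is cut out by finitely many continuous test functions (\Cref{lem:tests}).

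\emph{Counting the test functions.} Consider risks that are usually zero and otherwise take one of \(k+1\) given values. By the Borsuk--Ulam theorem, a \(k\)-number summary must confuse two of them whose nonzero values are disjoint. This use of the theorem is familiar from \citet{dhm}. We then sum many copies of the two risks, exchanging them one at a time and treating the others as background. In the Poisson limit, the coincidence becomes a linear relation. Hence the test functions, together with their dilates by the stakes, span at most \(k\) dimensions (\Cref{lem:borsuk}).

\emph{The test functions are polynomials.} An arbitrarily small background risk can erase all high frequencies of a characteristic function. By continuity, the test functions contain only a bounded range of frequencies (\Cref{lem:spectrum}). Changing the stake rescales this range. If the range were nontrivial, \(k+1\) stakes would give \(k+1\) independent functions, which is one too many. So only the frequency zero occurs, and the test functions are polynomials. With a single stake, a diffuse background risk erases the other frequencies instead.

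\emph{From compound Poisson risks to all risks.} In the additive theory of \citet{rs} and \citet{mattner99}, one convolves with a large auxiliary risk and then cancels it. We cannot cancel, so the auxiliary risk has to be small. We join two laws with the same moments by a segment. A short step along the segment is convolution with the exponential of a small signed measure, which a small compound Poisson risk can absorb. The same small risk serves for every step, and continuity then removes it. This breaks down where a characteristic function has a zero, but after a perturbation that happens at only finitely many points of the segment (\Cref{lem:moments}). A second argument by short steps discards the cumulants that no test function involves (\Cref{lem:governed}).

\section{Proofs of the theorems}

Let \(\M\) be the space of real signed Borel measures on \(\R\) with
\[
\lVert\nu\rVert\coloneqq\int(1+|x|)^p\,|\nu|(dx)<+\infty.
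\]
It is a Banach algebra under convolution. Write \(\nu=\nu^+-\nu^-\) for the Jordan decomposition, \(\widehat\nu(\theta)\coloneqq\int e^{i\theta x}\,\nu(dx)\), and \(\M_+\) for the positive measures in \(\M\). Let \(\mathcal C\) be the space of continuous real functions bounded by a multiple of \((1+|x|)^p\). In \(\M_+\), the notation \(\rho_l\to\rho\) means that \(\int u\,d\rho_l\to\int u\,d\rho\) for every \(u\in\mathcal C\). This convergence is implied by convergence in norm, and it is Wasserstein convergence on \(\Pp\). Convolution is continuous for it, and finitely supported measures are dense.

For \(\rho\in\M_+\), the compound Poisson law with jump measure \(\rho\) is
\[
\Pi(\rho)\coloneqq e^{-\rho(\R)}\sum_{j\geq0}\frac{\rho^{*j}}{j!}.
\]
The bound \(\lVert\rho^{*j}\rVert\leq\lVert\rho\rVert^j\) shows that \(\Pi\) maps \(\M_+\) continuously into \(\Pp\). The characteristic function of \(\Pi(\rho)\) is \(\exp(\widehat\rho(\theta)-\widehat\rho(0))\). Therefore \(\Pi(\rho+\rho')=\Pi(\rho)*\Pi(\rho')\), and \(\kappa_j(\Pi(\rho))=\int x^j\,d\rho\) for \(1\leq j\leq n\).

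A \textit{congruence} is an equivalence relation \(\equiv\) on \(\Pp\) that is closed in \(\Pp\times\Pp\) and is preserved when both sides are convolved with the same law. To a congruence we attach
\begin{align*}
N&\coloneqq\left\{\nu\in\M\colon\Pi(s\nu^+)\equiv\Pi(s\nu^-)\text{ for all }s\geq0\right\},\\
F&\coloneqq\left\{f\in\mathcal C\colon\textstyle\int f\,d\nu=0\text{ for all }\nu\in N\right\}.
\end{align*}
The elements of \(F\) are its \textit{test functions}. They vanish at zero, because \(\delta_0\in N\). The \textit{congruence of} a continuous statistic \(V\) is given by
\[
\mu\equiv\mu'\quad\Longleftrightarrow\quad V(\mu*\zeta)=V(\mu'*\zeta)\text{ for all }\zeta\in\Pp.
\]

\begin{lemma}\label{lem:cancel}
For every congruence, \(N\) is a linear subspace of \(\M\). For \(\rho,\rho'\in\M_+\), we have \(\rho-\rho'\in N\) if and only if \(\Pi(s\rho)\equiv\Pi(s\rho')\) for all \(s\geq0\). The set of such pairs \((\rho,\rho')\) is closed under limits.
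\end{lemma}

\begin{proof}[Proof of \Cref{lem:cancel}]
Write \(\rho\approx\rho'\) if \(\Pi(s\rho)\equiv\Pi(s\rho')\) for all \(s\geq0\). This is an equivalence relation on \(\M_+\), preserved by sums, by nonnegative multiples, and by limits.

Suppose that \(\rho+\chi\approx\rho'+\chi\) with \(\chi\in\M_+\). Then \(l\rho+\chi\approx l\rho'+\chi\) for every integer \(l\geq1\), by the induction step
\[
\rho+(l\rho+\chi)\approx\rho+(l\rho'+\chi)=l\rho'+(\rho+\chi)\approx l\rho'+(\rho'+\chi).
\]
Dividing by \(l\) and letting \(l\to+\infty\) gives \(\rho\approx\rho'\).

Now put \(\nu\coloneqq\rho-\rho'\). Then \(\rho=\nu^++\chi\) and \(\rho'=\nu^-+\chi\) for some \(\chi\in\M_+\). Hence \(\rho\approx\rho'\) if and only if \(\nu^+\approx\nu^-\), that is, \(\nu\in N\). The remaining assertions follow from the properties of \(\approx\) listed above.
\end{proof}

The \textit{rank} of a congruence is the dimension of the span of the point masses in the vector space \(\M/N\).

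\begin{lemma}\label{lem:tests}
If a congruence has finite rank \(m\), then \(\dim F=m\), and \(N\) consists of exactly those \(\nu\in\M\) that annihilate \(F\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:tests}]
Choose \(x_1,\ldots,x_m\) whose point masses form a basis of that span. Say that \(\nu\in\M\) has coordinates \(c\in\R^m\) if \(\nu-\sum_ic_i\delta_{x_i}\in N\). Coordinates are unique and linear where they exist. Let \(f(x)=(f_1(x),\ldots,f_m(x))\) be the coordinates of \(\delta_x\).

\begin{claim}
If \(\rho_l\to\rho\) in \(\M_+\) and \(\rho_l\) has coordinates \(c_l\), then \(c_l\) converges, and its limit gives the coordinates of \(\rho\).
\end{claim}
\begin{proof}
We have
\[
\Bigl(\rho_l+\sum_ic_{l,i}^-\delta_{x_i}\Bigr)-\sum_ic_{l,i}^+\delta_{x_i}\in N.
\]
If \((c_l)\) is unbounded, divide by \(|c_l|\) and pass to a subsequence along which \(|c_l|\to+\infty\) and \(c_l/|c_l|\to c\). Since \(\lVert\rho_l\rVert\) is bounded, \Cref{lem:cancel} gives \(\sum_ic_i\delta_{x_i}\in N\) with \(|c|=1\), which is impossible. So \((c_l)\) is bounded. By \Cref{lem:cancel} again, each of its limit points gives coordinates of \(\rho\), and these are unique.
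\end{proof}

Applied to point masses, the claim shows that \(f\) is continuous. If \(|f(y_l)|/(1+|y_l|)^p\to+\infty\) for some sequence \((y_l)\), then the measures \(\delta_{y_l}/|f(y_l)|\) tend to zero while their coordinates have norm one, contrary to the claim. So each \(f_i\) belongs to \(\mathcal C\).

A finitely supported \(\rho\in\M_+\) has coordinates \(\int f\,d\rho\). By density, the claim, and linearity, every \(\nu\in\M\) has coordinates \(\int f\,d\nu\). Thus \(\nu\in N\) if and only if \(\int f\,d\nu=0\). In particular \(f_1,\ldots,f_m\in F\), and they are independent because \((f_i(x_j))\) is the identity matrix. They span \(F\), since any \(u\in F\) satisfies \(u(x)=\sum_if_i(x)u(x_i)\).
\end{proof}

The next lemma is the only place where summaries enter. We state it for \(d\) assets, so that it also covers \Cref{cor:assets}.

\begin{lemma}\label{lem:borsuk}
Suppose that \(k\) numbers suffice for a continuous statistic \(V\) at a set \(A\subseteq\R^d\) containing a nonzero vector. Then the congruence of \(V\) has rank at most \(k\). Moreover, the functions \(y\mapsto f(a\cdot y)\) on \(\R^d\), for \(f\in F\) and \(a\in A\), span a space of dimension at most \(k\).
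\end{lemma}

\begin{proof}[Proof of \Cref{lem:borsuk}]
Let \(y_0,\ldots,y_k\in\R^d\). We find a nonzero \(c\in\R^{k+1}\) such that
\begin{equation}\label{eq:relation}
\sum_{i=0}^kc_i\delta_{a\cdot y_i}\in N\qquad\text{for every }a\in A.
\end{equation}

For \(l\geq1\), let \(T_l\) be a summary as in \Cref{def:suffice}, with \(\varepsilon=l^{-2}\) and \(M=l^2\). On the sphere \(\Sigma\coloneqq\{c\in\R^{k+1}\colon\sum_i|c_i|=1\}\), define the simple laws
\[
\beta_{l,c}\coloneqq\delta_0+\frac1l\sum_{i=0}^kc_i^+(\delta_{y_i}-\delta_0).
\]
The map \(c\mapsto T_l(\beta_{l,c})\) is continuous from \(\Sigma\) to \(\R^k\). The Borsuk--Ulam theorem says that every such map takes the same value at some pair of antipodal points. Call such a pair \(\pm c_l\). Pass to a subsequence along which \(c_l\to c\in\Sigma\).

Fix \(a\in A\), \(s\geq0\), and a simple law \(\zeta\) on \(\R\). Let \(\alpha_l\) and \(\alpha_l'\) be the images of \(\beta_{l,c_l}\) and \(\beta_{l,-c_l}\) under \(y\mapsto a\cdot y\). Starting from \(\alpha_l^{*\lfloor sl\rfloor}*\zeta\), replace the factors \(\alpha_l\) by \(\alpha_l'\) one at a time. At each replacement, the other factors form a simple background risk that is bounded by a constant multiple of \(l\), and hence by \(l^2\) when \(l\) is large. Each replacement then changes \(V\) by at most \(l^{-2}\), so
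\[
\left|V\bigl(\alpha_l^{*\lfloor sl\rfloor}*\zeta\bigr)-V\bigl((\alpha_l')^{*\lfloor sl\rfloor}*\zeta\bigr)\right|\leq\frac sl.
\]
In any unital Banach algebra, \(w_l\to w\) implies \((1+w_l/l)^{\lfloor sl\rfloor}\to\exp(sw)\). Therefore the two convolution powers converge in norm to \(\Pi(s\rho)\) and \(\Pi(s\rho')\), where \(\rho\coloneqq\sum_ic_i^+\delta_{a\cdot y_i}\) and \(\rho'\coloneqq\sum_ic_i^-\delta_{a\cdot y_i}\). By continuity, \(V(\Pi(s\rho)*\zeta)=V(\Pi(s\rho')*\zeta)\). Simple laws are dense, so \(\Pi(s\rho)\equiv\Pi(s\rho')\). The vector \(c\) does not depend on \(a\), \(s\), or \(\zeta\), and \Cref{lem:cancel} gives \eqref{eq:relation}.

For a fixed nonzero \(a\in A\), the numbers \(a\cdot y_i\) are arbitrary. So any \(k+1\) point masses are dependent in \(\M/N\), and the rank is at most \(k\). If the span in the statement contained independent functions \(g_0,\ldots,g_k\), we could choose the \(y_i\) to make the matrix \((g_j(y_i))\) invertible. But \eqref{eq:relation} gives \(\sum_ic_ig_j(y_i)=0\) for every \(j\), a contradiction.
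\end{proof}

Each \(f\in\mathcal C\) is a tempered distribution. Its \textit{bandwidth} \(B(f)\in[0,+\infty]\) is the least \(r\) such that its Fourier transform is supported in \([-r,r]\). The functions of bandwidth at most \(r\) form a vector space, and \(B(f(a\,\cdot))=aB(f)\) for \(a>0\). Also, \(B(f)=0\) exactly when \(f\) is a polynomial.

Choose a nonzero real even Schwartz function \(g\) whose Fourier transform is supported in \([-1/2,1/2]\), and let \(U\) have density proportional to \(g^2\). For \(r>0\), let \(\zeta_r\) be the law of \(U/r\). It is centered and has all moments, its characteristic function vanishes outside \([-r,r]\), and \(\zeta_r\to\delta_0\) as \(r\to+\infty\). Given a congruence \(\equiv\), define another by
\[
\mu\equiv_r\mu'\quad\Longleftrightarrow\quad\mu*\zeta_r\equiv\mu'*\zeta_r.
\]
Its spaces \(N_r\) and \(F_r\) satisfy \(N_r\supseteq N\) and \(F_r\subseteq F\). In particular, its rank is at most that of \(\equiv\).

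\begin{lemma}\label{lem:spectrum}
For a congruence of finite rank, every \(f\in F\) has finite bandwidth, and \(F_r\) consists of polynomials for all sufficiently small \(r>0\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:spectrum}]
Let \(G_r\coloneqq\{f\in F\colon B(f)\leq r\}\). We first show that \(F_r\subseteq G_r\). Let \(h\) be a real Schwartz function whose Fourier transform vanishes on \([-r,r]\), and put \(\nu(dx)\coloneqq h(x)\,dx\). The characteristic functions of \(\Pi(s\nu^+)\) and \(\Pi(s\nu^-)\) have ratio \(\exp(s\widehat\nu(\theta)-s\widehat\nu(0))\), which equals one on \([-r,r]\). Hence
\[
\Pi(s\nu^+)*\zeta_r=\Pi(s\nu^-)*\zeta_r,
\]
and \(\nu\in N_r\). So \(\int fh\,dx=0\) for every \(f\in F_r\). The same holds for complex \(h\), because the transforms of its real and imaginary parts also vanish on the symmetric interval \([-r,r]\). This gives \(B(f)\leq r\).

The spaces \(G_r\) increase with \(r\) inside the finite-dimensional space \(F\), and \(\bigcap_{r>0}G_r=G_0\). So \(G_r=G_0\) for small \(r\), which proves the second assertion.

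Likewise, there is an \(R\) with \(G_r=G_R\) for all finite \(r\geq R\). Suppose that \(\nu\in\M\) annihilates \(G_R\). For \(r\geq R\), it annihilates \(F_r\), so \Cref{lem:tests} applied to \(\equiv_r\) gives
\[
\Pi(s\nu^+)*\zeta_r\equiv\Pi(s\nu^-)*\zeta_r\qquad\text{for all }s\geq0.
\]
Letting \(r\to+\infty\) shows that \(\nu\in N\), so \(\nu\) annihilates \(F\). Every linear functional on \(F\) is given by a finitely supported measure. Therefore \(G_R=F\).
\end{proof}

We now pass from compound Poisson laws to arbitrary laws.

\begin{lemma}\label{lem:moments}
Suppose that a congruence has finite rank and that its test functions are polynomials. If \(\mu,\mu'\in\Pp\) have the same first \(n\) moments, then \(\mu\equiv\mu'\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:moments}]
A polynomial in \(\mathcal C\) has degree at most \(n\). By \Cref{lem:tests}, \(N\) contains every \(\nu\in\M\) whose moments of orders \(0,\ldots,n\) vanish.

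Assume first that \(\mu\) and \(\mu'\) are distinct simple laws on a lattice \(h\mathbf Z\), where \(h>0\). Put \(\sigma\coloneqq\mu'-\mu\) and \(\mu_t\coloneqq\mu+t\sigma\) for \(t\in[0,1]\).

\begin{claim}
If \(I\subseteq[0,1]\) is a compact interval and \(\widehat\mu_t\) has no real zero for any \(t\in I\), then \(\mu_s\equiv\mu_t\) for all \(s,t\in I\).
\end{claim}
\begin{proof}
Consider the Laurent polynomials
\[
P_t(z)\coloneqq\sum_j\mu_t(\{hj\})z^j,\qquad S(z)\coloneqq\sum_j\sigma(\{hj\})z^j=\partial_tP_t(z).
\]
For \(t\in I\), \(P_t\) has no zero on the unit circle. By compactness, there is a \(\lambda>1\) such that \(|P_t(z)|\) is bounded away from zero for \(t\in I\) and \(\lambda^{-1}\leq|z|\leq\lambda\). On this annulus, expand \(S/P_t=\sum_{j\in\mathbf Z}b_j(t)z^j\). The coefficients are real and continuous in \(t\), and Cauchy's estimates give \(|b_j(t)|\leq K\lambda^{-|j|}\) with \(K\) independent of \(j\) and \(t\). For \(s,t\in I\), define
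\[
\rho\coloneqq K\sum_j\lambda^{-|j|}\delta_{hj},\qquad
\nu_{s,t}\coloneqq\sum_j\Bigl(\int_s^tb_j(u)\,du\Bigr)\delta_{hj}.
\]
Then \(\rho\in\M_+\) and \(|\nu_{s,t}|\leq|t-s|\rho\). Moreover,
\[
\widehat\nu_{s,t}(\theta)=\widehat\sigma(\theta)\int_s^t\frac{du}{\widehat\mu_u(\theta)},
\qquad\text{and so}\qquad
\widehat\mu_t=\widehat\mu_s\exp(\widehat\nu_{s,t}).
\]
Since \(\mu\) and \(\mu'\) have the same first \(n\) moments, \(\widehat\sigma(\theta)=O(|\theta|^{n+1})\) near zero. The same is then true of \(\widehat\nu_{s,t}\). So the moments of \(\nu_{s,t}\) of orders \(0,\ldots,n\) vanish, and \(\nu_{s,t}\in N\).

Fix \(\varepsilon>0\). If \(|t-s|\leq\varepsilon\), then \(\varepsilon\rho+\nu_{s,t}\) is a positive measure. Comparing characteristic functions and then applying \Cref{lem:cancel}, we get
\[
\mu_t*\Pi(\varepsilon\rho)=\mu_s*\Pi(\varepsilon\rho+\nu_{s,t})\equiv\mu_s*\Pi(\varepsilon\rho).
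\]
By transitivity, \(\mu_t*\Pi(\varepsilon\rho)\equiv\mu_s*\Pi(\varepsilon\rho)\) for all \(s,t\in I\). Now let \(\varepsilon\to0\).
\end{proof}

Call \(t\) \textit{exceptional} if \(\widehat\mu_t\) has a real zero. Suppose that there are finitely many exceptional values. They divide \([0,1]\) into finitely many intervals. By the claim, \(\mu_t\) stays in one equivalence class on the interior of each, and hence on its closure, because classes are closed. Thus \(\mu\equiv\mu'\).

We reduce to this situation by a perturbation. There is an \(x\in\{0,h\}\) for which \(\operatorname{Im}\bigl(e^{ix\theta}\,\overline{\widehat\sigma(\theta)}\bigr)\) is not identically zero. Otherwise \(e^{ih\theta}\) would be real wherever \(\widehat\sigma(\theta)\neq0\). For \(\eta\in(0,1)\), put
\[
\mu_t^\eta\coloneqq(1-\eta)\mu_t+\eta\delta_x,
\]
and let \(\varphi_\eta\) be the characteristic function of \(\mu_0^\eta\). The laws \(\mu_0^\eta\) and \(\mu_1^\eta\) still have the same first \(n\) moments. For all but finitely many \(\eta\):
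\begin{enumerate}
\item[(a)] \(\varphi_\eta\) and \(\widehat\sigma\) have no common real zero;
\item[(b)] the trigonometric polynomial \(\operatorname{Im}\bigl(\varphi_\eta\overline{\widehat\sigma}\bigr)\) is not identically zero.
\end{enumerate}
Indeed, \(\varphi_\eta\) is affine in \(\eta\) and equals \(e^{ix\theta}\) at \(\eta=1\). So each of the finitely many zeros of \(\widehat\sigma\) in a period excludes at most one \(\eta\) in (a), and at most one \(\eta\) fails (b).

Take \(\eta\) satisfying (a) and (b). A zero \(\theta\) of the characteristic function of \(\mu_t^\eta\) satisfies
\[
\varphi_\eta(\theta)+t(1-\eta)\widehat\sigma(\theta)=0.
\]
Then \(\theta\) is a zero of the trigonometric polynomial in (b), which leaves finitely many possibilities in a period. By (a), \(\widehat\sigma(\theta)\neq0\), so \(\theta\) determines \(t\). The perturbed segment therefore has finitely many exceptional values, and \(\mu_0^\eta\equiv\mu_1^\eta\). Letting \(\eta\to0\) gives \(\mu\equiv\mu'\).

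Finally, let \(\mu,\mu'\in\Pp\) be arbitrary laws with the same first \(n\) moments. Choose simple laws \(\pi_l\to\mu\) and \(\pi_l'\to\mu'\) supported on \(l^{-1}\mathbf Z\). By invertibility of the Vandermonde matrix, there is a unique signed measure \(\tau_l\) on \(\{0,\ldots,n\}\) with the same moments of orders \(0,\ldots,n\) as \(\pi_l'-\pi_l\), and \(\lVert\tau_l\rVert\to0\). Put \(w_l\coloneqq\tau_l^+(\R)=\tau_l^-(\R)\). The laws
\[
\frac{\pi_l+\tau_l^+}{1+w_l}\qquad\text{and}\qquad\frac{\pi_l'+\tau_l^-}{1+w_l}
\]
are simple, lie on \(l^{-1}\mathbf Z\), and have the same first \(n\) moments. So they are equivalent. They converge to \(\mu\) and \(\mu'\), which completes the proof.
\end{proof}

For a polynomial \(q(x)=\sum_{j=1}^nq_jx^j\), write \(\kappa_q\coloneqq\sum_{j=1}^nq_j\kappa_j\).

\begin{lemma}\label{lem:governed}
Under the hypotheses of \Cref{lem:moments}, let \(\mathcal S\subseteq\Pp\) be a connected set on which \(\kappa_q\) is constant for every \(q\in F\). Then all laws in \(\mathcal S\) are equivalent.
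\end{lemma}

\begin{proof}[Proof of \Cref{lem:governed}]
Let \(\rho\coloneqq\delta_1+\cdots+\delta_n\) and \(\varepsilon>0\). For \(\mu,\mu'\in\mathcal S\), let \(\nu\) be the unique signed measure on \(\{1,\ldots,n\}\) with
\[
\int x^j\,d\nu=\kappa_j(\mu')-\kappa_j(\mu)\qquad\text{for }1\leq j\leq n.
\]
It annihilates \(F\), so \(\nu\in N\) by \Cref{lem:tests}. Cumulants are continuous on \(\Pp\), so \(|\nu|\leq\varepsilon\rho\) when \(\mu'\) is close enough to \(\mu\). In that case
\[
\mu'*\Pi(\varepsilon\rho)\equiv\mu*\Pi(\varepsilon\rho+\nu)\equiv\mu*\Pi(\varepsilon\rho).
\]
The first equivalence is \Cref{lem:moments}, since the two laws have the same first \(n\) cumulants. The second is \Cref{lem:cancel}. Thus the class of \(\mu*\Pi(\varepsilon\rho)\) is a locally constant function of \(\mu\in\mathcal S\), and by connectedness it is constant. Let \(\varepsilon\to0\).
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
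Let \(a_0<\cdots<a_k\) be the stakes, and consider the congruence of \(V\). By \Cref{lem:borsuk}, it has finite rank, and
\begin{equation}\label{eq:dependent}
f(a_0\,\cdot),\ldots,f(a_k\,\cdot)\text{ are linearly dependent for every }f\in F.
\end{equation}
By \Cref{lem:spectrum}, \(B(f)<+\infty\). If \(B(f)>0\), these \(k+1\) functions have strictly increasing bandwidths, so none lies in the span of its predecessors. This contradicts \eqref{eq:dependent}. Hence every \(f\in F\) is a polynomial, of degree at most \(n\) and without constant term.

Let \(J\subseteq\{1,\ldots,n\}\) be the set of exponents that occur in some member of \(F\). A real vector space is not a finite union of proper subspaces, so all of them occur in a single \(f\in F\). By Descartes' rule of signs, a nonzero polynomial with at most \(k+1\) terms has at most \(k\) positive roots. So any \(k+1\) columns of the matrix \((a_i^j)_{0\leq i\leq k,\,j\in J}\) are independent. If \(|J|\geq k+1\), its rows are therefore independent, contrary to \eqref{eq:dependent}. Thus \(|J|\leq k\).

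Wherever the cumulants \(\kappa_j\), \(j\in J\), are constant, so is every \(\kappa_q\) with \(q\in F\). Equivalent laws have the same value of \(V\). By \Cref{lem:moments,lem:governed}, \(V\) is a function of the first \(n\) moments and is governed by \((\kappa_j)_{j\in J}\).

For the converse, take the \(k\) cumulants as the summary and use \eqref{eq:cumulants}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:one-stake}]
By \Cref{lem:borsuk}, the congruence of \(V\) has rank at most \(k\). By \Cref{lem:tests,lem:spectrum}, there is an \(r>0\) such that \(F_r\) has a basis of at most \(k\) polynomials \(q\). \Cref{lem:governed}, applied to \(\equiv_r\), shows that the corresponding \(\kappa_q\) govern \(\mu\mapsto V(\mu*\zeta_r)\). Let \(Z\) have law \(\zeta_r\).
\end{proof}

\section{Risk aversion, certainty equivalents, and many assets}

Replacing \(V\) by \(-V\) if necessary, we take risk-monotone statistics to be nondecreasing in convex order. All summands below are independent.

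\begin{lemma}\label{lem:third}
Let \(p\geq3\). A continuous risk-monotone statistic that is a function of the first three moments is a function of the first two.
\end{lemma}

\begin{proof}[Proof of \Cref{lem:third}]
Let \(X\) and \(Y\) have the same mean and variance, and put \(c\coloneqq\kappa_3(Y)-\kappa_3(X)\). For \(\varepsilon>0\), the polynomial \(x^2-(c/\varepsilon)x-\varepsilon\) has one positive and one negative root. The centered variable \(W_\varepsilon\) supported on these roots has variance \(\varepsilon\) and third moment \(c\). Let \(W'_\varepsilon\) equal \(\pm\sqrt\varepsilon\) with equal probabilities. Then \(X+W_\varepsilon\) and \(Y+W_\varepsilon'\) have the same first three cumulants, so
\[
V(X)\leq V(X+W_\varepsilon)=V(Y+W'_\varepsilon).
\]
Letting \(\varepsilon\to0\) gives \(V(X)\leq V(Y)\). The reverse inequality follows by symmetry.
\end{proof}

We also use the fact that, for \(3\leq j\leq n\), the cumulant \(\kappa_j\) takes every real value on centered laws. To see this, let \(h\) be smooth and compactly supported with \(\int h\,dx=1\), and add a small multiple \(\eta h^{(j)}\) to the standard normal density. The moments of orders \(0,\ldots,j-1\) are unchanged, and \(\kappa_j\) becomes \((-1)^jj!\,\eta\). Both signs are available, and rescaling gives every value.

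\begin{proof}[Proof of \Cref{cor:two-moments}]
Parts (1) and (2) follow from \Cref{thm:main} and \Cref{lem:third}.

In (3), \(V\) is governed by at most two cumulants. One of them is \(\kappa_1\), since all the others vanish on the connected set of point masses. If there is no second cumulant, or if it is \(\kappa_2\), we are done. Suppose that it is \(\kappa_j\) with \(j\geq3\). If \(X\) and \(Y\) have the same mean \(b\) and the same \(\kappa_j\), then the path
\[
t\longmapsto b+(1-t)^{1/j}(X-b)+t^{1/j}(Y-b),\qquad t\in[0,1],
\]
joins them while keeping both cumulants fixed. So \(V\) is a function of \((\kappa_1,\kappa_j)\). Now let \(X\) and \(Y\) merely have the same mean, and choose a centered \(W\) with \(\kappa_j(W)=\kappa_j(Y)-\kappa_j(X)\). Then \(V(X)\leq V(X+W)=V(Y)\). By symmetry, \(V\) is in this case a function of the mean alone.
\end{proof}

\begin{proof}[Proof of \Cref{cor:one-number}]
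For the congruence of \(C\), \Cref{lem:tests,lem:borsuk} give \(\dim F\leq1\). By \Cref{lem:spectrum}, choose \(r\) such that \(F_r\) consists of polynomials. If \(F_r=\{0\}\), then \Cref{lem:governed} makes \(C(\delta_b*\zeta_r)\) constant in \(b\), contrary to the hypothesis. So \(F=F_r\) is spanned by one polynomial \(q\), and \(\kappa_q\) governs \(C\) by \Cref{lem:governed}.

Since \(C\) is not constant on point masses, \(q_1\neq0\). Normalize \(q_1=1\). The path
\[
t\longmapsto tX+\kappa_q(X)-\kappa_q(tX),\qquad t\in[0,1],
\]
joins the constant \(\kappa_q(X)\) to \(X\) while keeping \(\kappa_q\) fixed. Hence \(C(X)=\kappa_q(X)\).

If \(C\) is nonincreasing in convex order, then \(\kappa_q(aW)\leq0\) for every centered \(W\) and every \(a>0\). If \(q\) had degree \(j\geq3\), we could choose \(W\) with \(q_j\kappa_j(W)>0\) and violate this for large \(a\). So \(q\) has degree at most \(\min\{2,n\}\), and its quadratic coefficient, if present, is negative.
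\end{proof}

\begin{proof}[Proof of \Cref{cor:assets}]
For a function of the mean and variance, the mean vector and the covariance matrix form a sufficient summary of length \(d(d+3)/2\).

Suppose that \(V\) is not such a function and that \(k\) numbers suffice at \([0,1]^d\). Restricting the summaries to vectors \((X,0,\ldots,0)\) shows that \(k\) numbers suffice for one risk at the stakes \((0,1]\). As in the proof of \Cref{thm:main}, \(F\) consists of polynomials. If they all had degree at most three, \Cref{lem:governed,lem:third} would make \(V\) a function of the mean and variance. So some \(f\in F\) has degree \(j\geq4\).

Let \(H\) be the span of the polynomials \(y\mapsto f(a\cdot y)\) for \(a\in[0,1]^d\). By \Cref{lem:borsuk}, \(\dim H\leq k\). Let \(\Lambda\) be a linear functional on polynomials in \(y\) that vanishes on \(H\). Then \(\Lambda(f(a\cdot y))\) is a polynomial in \(a\) that vanishes on a cube, so all of its coefficients are zero. Those of degree \(j\) show that \(\Lambda\) vanishes on every monomial of degree \(j\) in \(y\). Therefore \(H\) contains all these monomials, and
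\[
k\geq\binom{d+j-1}{j}\geq\binom{d+3}{4}.\qedhere
\]
\end{proof}

\end{document}
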